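% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\magnification1200
\NoBlackBoxes
\pagewidth{6.5 true in}
\pageheight{9.25 true in}

\topmatter
\title
A short proof of Soundararajan's theorem \\ on extreme values of the zeta-function
\endtitle
\endtopmatter
\document

\head 1. Introduction \endhead

\noindent This note gives a short proof of the following theorem of
K. Soundararajan (Theorem 1 of [9]) on the size and frequency of large values
of $|\zeta(\frac 12+it)|$.

\proclaim{Theorem 1} As $T\to\infty$,
$$
\max_{T\le t\le 2T}|\zeta(\tfrac 12+it)| \ge
\exp\Big((1+o(1))\sqrt{\frac{\log T}{\log\log T}}\Big).
$$
Further, for all large $T$ and all $V$ with
$3\le V\le \frac 15\sqrt{\log T/\log\log T}$,
$$
\text{\rm meas}\{t\in[T,2T]:\ |\zeta(\tfrac 12+it)|\ge e^V\} \gg
\frac{T}{(\log T)^4}
\exp\Big(-10\frac{V^2}{\log\frac{\log T}{8V^2\log V}}\Big),
$$
the implied constant being absolute.
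\endproclaim

Values of size $\exp(c\sqrt{\log T/\log\log T})$ were found by
H.L. Montgomery [8] on the Riemann Hypothesis, and by R. Balasubramanian and
K. Ramachandra [2] without it. Theorem 1 came from the resonance method,
versions of which are also due to S.M. Voronin [12] and T. Hilberdink [7].
Building on work of C. Aistleitner [1], A. Bondarenko and K. Seip [3] later
gained a factor $\sqrt{\log\log\log T}$ in the exponent, and
R. de la Bret\`eche and G. Tenenbaum [5] improved their constant. These later
results need long ranges such as $[\sqrt T,T]$ (see the discussion in [10]),
and so do not contain Theorem 1.

The resonance method compares the mean values of $|R(t)|^2$ and
$\zeta(\frac 12+it)|R(t)|^2$, where $R(t)=\sum_{n\in\Cal N}r(n)n^{-it}$ and the
finite set $\Cal N$ contains all divisors of its elements. For a short
resonator with non-negative coefficients, these mean values are asymptotically
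$$
S_1=\sum_{n\in\Cal N}r(n)^2 \qquad\text{and}\qquad
S_2=\sum_{n\in\Cal N}r(n)\sum_{\ell m=n}\frac{r(m)}{\sqrt{\ell}}. \tag{1}
$$
In [9], and in applications as recent as [6], these sums are completed to Euler
products. Rankin's trick and the prime number theorem are used to control the
tails, and the products are then estimated. For the second assertion of
Theorem 1, [9] repeats this with another resonator, invokes the fourth moment
of $\zeta$, and gives a different argument for small $V$.

Here the sums are never completed. Given an additive function $h$, we cut the
resonator off at $h(n)\le U$ and choose $r$ so that
$S_2=\sum r(n)^2e^{h(n)}$ identically. Thus $S_2/S_1$ is an average of
$e^{h(n)}$, and it is $\gg e^U$ once a positive proportion of the weight lies
next to the cutoff. A single double count (Lemma 2.1) shows when this happens.
Taking $h(n)$ proportional to $\log n$ gives the first assertion. Taking it
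proportional to the number of prime factors of $n$ gives the second, with $3$
and $8$ in place of the constants $4$ and $10$.

Only two outside facts are used. They are Mertens's estimate
$$
\sum_{z<p\le y}\frac 1p=\log\frac{\log y}{\log z}+O\Big(\frac 1{\log z}\Big)
\qquad (2\le z\le y), \tag{2}
$$
and the simplest approximation to the zeta-function (Theorem 4.11 of [11]),
$$
\zeta(\tfrac 12+it)=\sum_{\ell\le T}\ell^{-\frac 12-it}+O(T^{-\frac 12})
\qquad (T\le t\le 2T). \tag{3}
$$

Theorem 2.1 of [9] shows that the ratio $S_2/S_1$, with $\Cal N\subset[1,T]$,
cannot yield a constant larger than the $1$ in Theorem 1. However, our lemma
also applies to a resonator supported on fractions. This gives the following
improvement, which as far as we know is new for the interval $[T,2T]$. It is
not used in proving Theorem 1.

\proclaim{Theorem 2} As $T\to\infty$,
$$
\max_{T\le t\le 2T}|\zeta(\tfrac 12+it)| \ge
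\exp\Big((\sqrt 2+o(1))\sqrt{\frac{\log T}{\log\log T}}\Big).
$$
\endproclaim

Several ingredients are borrowed. The reduction to (1), and the use of
H\"older's inequality to pass to a measure, are from [9]. To first order our
coefficients have the shapes $L/(\sqrt p\log p)$ and $A/\sqrt p$ found there.
The divisor sum behind the identity (7) below occurs in [9] and in [4], where
it serves to prove upper bounds. The double count is Chebyshev's device of
expanding $\log n$ over prime factors, applied to multiplicative functions as
in E. Wirsing [13]. Our bound for the eighth moment of $R$ is the familiar
hypercontractive estimate for polynomials of bounded degree. Finally, allowing
primes in both numerator and denominator is an idea used in [5], where it gains
a factor $\sqrt 2$ in the exponent for G\'al sums.

\head 2. Resonance at the cutoff: Proof of Theorem 1 \endhead

\noindent Fix $0<\epsilon\le\frac 1{10}$, on which implied constants may
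depend, and let $T$ be large. Fix also a smooth function $\Phi\ge 0$ with
support in $[1,2]$ and integral $1$, and write
$\langle F\rangle=T^{-1}\int F(t)\Phi(t/T)\,dt$. Inside such averages $\zeta$
stands for $\zeta(\frac 12+it)$. Repeated integration by parts gives
$\langle x^{it}\rangle\ll_\nu(1+T|\log x|)^{-\nu}$ for every $\nu$. Distinct
positive integers $u$, $v$ satisfy $|\log(v/u)|\ge 1/(2v)$. Hence, for all
positive integers $u$ and $v$,
$$
\langle (v/u)^{it}\rangle=\delta_{u,v}+O(T^{-4})
\qquad\text{provided that } v\le T^{1-\epsilon}. \tag{4}
$$
For $u,v\le T$ we have $T|\log(v/u)|\ge|v-u|$, so that (3) yields
$$
\langle|\zeta|^2\rangle\ll\sum_{u,v\le T}\Big(\frac 1u+\frac 1v\Big)
\frac{1}{(1+|v-u|)^2}\ll\log T. \tag{5}
$$

Suppose that $\Cal N\subset[1,T^{1-\epsilon}]$ and $0\le r(n)\le r(1)=1$.
Insert (3) and expand $|R|^2$. At most $T^3$ terms arise, so (4) gives
$\langle|R|^2\rangle=S_1+O(T^{-1})$ and
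$\langle\zeta|R|^2\rangle=S_2+O(T^{-\frac 12}S_1)$. Since $S_2\ge S_1\ge 1$,
$$
\langle|R|^2\rangle\sim S_1 \qquad\text{and}\qquad
\langle\zeta|R|^2\rangle\sim S_2. \tag{6}
$$

We now define the resonator. Take a number $U>0$, a finite set of primes
$\Cal P$, and numbers $h(p)>0$ for $p\in\Cal P$. When $n$ is a product of
distinct primes from $\Cal P$ (including $n=1$), put
$$
h(n)=\sum_{p|n}h(p), \qquad r(n)=\prod_{p|n}\frac{1}{\sqrt p\,(e^{h(p)}-1)},
$$
and let $\Cal N$ be the set of such $n$ with $h(n)\le U$. The point of this
choice is that
$$
\sum_{\ell m=n}\frac{r(m)}{\sqrt\ell}
=\prod_{p|n}\Big(r(p)+\frac 1{\sqrt p}\Big)=r(n)e^{h(n)}. \tag{7}
$$

\proclaim{Lemma 2.1} Suppose that
$$
h(p)\le 1 \quad\text{and}\quad p\,h(p)^2\ge 1/\epsilon
\qquad\text{for all } p\in\Cal P, \tag{8a}
$$
and that
$$
\sum_{p\in\Cal P}\frac 1p\Big(\frac 1{h(p)}-1\Big)\ge(1+2\epsilon)U. \tag{8b}
$$
Then $r(n)\le 1$ on $\Cal N$, and
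$$
S_2=\sum_{n\in\Cal N}r(n)^2e^{h(n)}\ge\frac{\epsilon}{3}e^US_1.
$$
\endproclaim

\demo{Proof} The formula for $S_2$ follows from (7). For $0<x\le 1$, comparing
power series gives $x\le e^x-1\le x/(1-x/2)$. Hence by (8a)
$$
r(p)^2\le\epsilon \qquad\text{and}\qquad
r(p)^2h(p)\ge\frac 1p\Big(\frac 1{h(p)}-1\Big).
$$

Let $I$ be the sum of $r(m)^2$ over those $m\in\Cal N$ with $h(m)\le U-1$. Give
each pair $(m,p)$, with $m$ of this kind and $p\in\Cal P$, the weight
$r(m)^2r(p)^2h(p)$. By (8b) the total weight is at least $(1+2\epsilon)UI$. The
pairs with $p|m$ weigh at most $\epsilon UI$ in all. If $p\nmid m$, then $n=mp$
lies in $\Cal N$ and the pair has weight $r(n)^2h(p)$. These pairs therefore
weigh at most $\sum_{n\in\Cal N}r(n)^2h(n)\le US_1$ in all. It follows that
$(1+\epsilon)I\le S_1$, and so
$$
S_2\ge e^{U-1}(S_1-I)\ge\frac{\epsilon}{e(1+\epsilon)}e^US_1
\ge\frac{\epsilon}{3}e^US_1.
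$$
\enddemo

\demo{Proof of the first assertion of Theorem 1} Let $N=T^{1-\epsilon}$, and
take
$$
U=(1-2\epsilon)\sqrt{\frac{\log N}{\log\log N}},\qquad
h(p)=U\frac{\log p}{\log N},\qquad
\Cal P=\{p:\ \log N<p\le N^{1/U}\}. \tag{9}
$$
The cutoff $h(n)\le U$ says that $n\le N$. Condition (8a) holds because
$h(p)\le 1$ and $p\,h(p)^2\gg\log\log N$ on $\Cal P$. By (2) and partial
summation, $\sum_{p\in\Cal P}1/(p\log p)\sim 1/\log\log N$. Thus for large $N$
$$
\sum_{p\in\Cal P}\frac 1p\Big(\frac 1{h(p)}-1\Big)
=\frac{(1+o(1))\log N}{U\log\log N}+O(\log\log N)
\ge(1+3\epsilon)U, \tag{10}
$$
and (8b) holds. By (6) and Lemma 2.1,
$$
\max_{T\le t\le 2T}|\zeta(\tfrac 12+it)|\ge
\frac{|\langle\zeta|R|^2\rangle|}{\langle|R|^2\rangle}\gg e^U.
$$
As $\epsilon$ may be arbitrarily small, this proves the assertion.
\enddemo

\demo{Proof of the second assertion of Theorem 1} Let $E$ be the set to be
measured, and put $\lambda=\log\frac{\log T}{8V^2\log V}$. In the given range
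of $V$ we have $1.8<\log\frac{25}4\le\lambda\le\log\log T$. We prove the
stronger bound
$$
\text{meas}\,E\gg T(\log T)^{-3}\exp(-8V^2/\lambda). \tag{11}
$$
At $V=\sqrt{\log\log T}$ the exponential factor is $\gg 1$, so this case of
(11) implies it for all smaller $V$. We may therefore assume that
$V\ge\sqrt{\log\log T}$, and in particular that $V$ is large.

Take $\epsilon=\frac 1{25}$ and
$$
U=V+6,\qquad k=U+\frac{11U^2}{10\lambda},\qquad h(p)=\frac Uk,\qquad
\Cal P=\{p:\ V^3<p\le T^{3/(8V^2)}\}.
$$
Then $1/h(p)=1+11U/(10\lambda)$ lies between $1$ and $V$, which gives (8a). By
(2) we have $\sum_{p\in\Cal P}1/p=\lambda+o(1)$, so the sum in (8b) is
$\sim\frac{11}{10}U$ and (8b) holds. The cutoff now says that $n$ has at most
$k$ prime factors. Since $\lambda>1.8$ we have $k\le\frac 58V^2$, and hence
$\Cal N\subset[1,T^{15/64}]$. Lemma 2.1 gives $S_2\ge 5e^VS_1$.

A product of four elements of $\Cal N$ is at most $T^{15/16}\le T^{1-\epsilon}$.
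It has at most $4k$ prime factors counted with multiplicity, and so at most
$4^{4k}$ ordered factorizations into four parts. By (4) and Cauchy's inequality,
$$
\langle|R|^8\rangle=\sum_n\Big(\sum\Sb n_1n_2n_3n_4=n\\ n_j\in\Cal N\endSb
r(n_1)r(n_2)r(n_3)r(n_4)\Big)^2+O(T^{-2})\ll 4^{4k}S_1^4.
$$
Using in turn (6), the definition of $E$, H\"older's inequality and (5), we
obtain
$$
\align
e^VS_1&\le|\langle\zeta|R|^2\rangle|-e^V\langle|R|^2\rangle
\le\langle 1_E|\zeta||R|^2\rangle\\
&\le\langle 1_E\rangle^{\frac 14}\langle|\zeta|^2\rangle^{\frac 12}
\langle|R|^8\rangle^{\frac 14}
\ll\Big(\frac{\text{meas}\,E}{T}\Big)^{\frac 14}(\log T)^{\frac 12}4^kS_1.
\endalign
$$
Since $4^4<e^6$ and $6k\le 6V+36+7V^2/\lambda$, this gives
$$
\text{meas}\,E\gg T(\log T)^{-2}e^{4V-6k}
\gg T(\log T)^{-2}\exp(-2V-7V^2/\lambda).
$$
Finally $2V\le\lambda+V^2/\lambda$ and $e^\lambda\le\log T$, and (11) follows.
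\enddemo

\head 3. A resonator supported on fractions: Proof of Theorem 2 \endhead

\noindent Make the choices (9), but with $N=T^{(1-\epsilon)/2}$. In this
section $a$, $b$, $c$, $d$ run over $\Cal N$. Put
$$
R(t)=\sum_{(a,b)=1}r(a)r(b)\Big(\frac ab\Big)^{-it}.
$$
This sum has at most $T$ terms, and $bc\le T^{1-\epsilon}$ for all $b$ and $c$.
Hence (3) and (4) give, exactly as for (6),
$$
\langle|R|^2\rangle\sim\sum_{(a,b)=1}r(a)^2r(b)^2,\qquad
\langle\zeta|R|^2\rangle\sim
\sum\Sb \ell ad=bc\\ (a,b)=(c,d)=1\endSb\frac{r(a)r(b)r(c)r(d)}{\sqrt\ell}.
$$
If $(b,c)=1$, then every choice of $a|c$ and $d|b$ supplies a term of the last
sum, with $\ell=(c/a)(b/d)$. Keeping only these terms and applying (7) to $b$
and to $c$, we see that this sum is at least
$$
\sum_{(b,c)=1}r(b)^2e^{h(b)}\,r(c)^2e^{h(c)}. \tag{12}
$$

Fix $b$, and delete its prime factors from $\Cal P$. By (8a) this lowers the
sum in (10) by at most $\sum_{p|b}1/(p\,h(p))\le\epsilon h(b)\le\epsilon U$, so
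(8b) still holds. Lemma 2.1 therefore applies to the sum over $c$ in (12), and
replacing $e^{h(c)}$ by $\frac\epsilon 3e^U$ does not increase that sum. Having
done this for each $b$, fix $c$ and treat the sum over $b$ in the same way. We
find that (12) is at least
$$
\frac{\epsilon^2}{9}e^{2U}\sum_{(b,c)=1}r(b)^2r(c)^2.
$$
Thus $\max_{T\le t\le 2T}|\zeta(\frac 12+it)|\gg e^{2U}$, where
$$
2U\sim(1-2\epsilon)\sqrt{2(1-\epsilon)}\sqrt{\frac{\log T}{\log\log T}}.
$$
Since $\epsilon$ may be arbitrarily small, Theorem 2 is proved.

\Refs
\frenchspacing
\widestnumber\key{13}

\ref\key 1 \by C. Aistleitner
\paper Lower bounds for the maximum of the Riemann zeta function along vertical
lines
\jour Math. Ann. \vol 365 \yr 2016 \pages 473--496 \endref

\ref\key 2 \by R. Balasubramanian and K. Ramachandra
\paper On the frequency of Titchmarsh's phenomenon for $\zeta(s)$-III
\jour Proc. Indian Acad. Sci. \vol 86 \yr 1977 \pages 341--351 \endref

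\ref\key 3 \by A. Bondarenko and K. Seip
\paper Large greatest common divisor sums and extreme values of the Riemann
zeta function
\jour Duke Math. J. \vol 166 \yr 2017 \pages 1685--1701 \endref

\ref\key 4 \by A. Bondarenko and K. Seip
\paper Note on the resonance method for the Riemann zeta function
\paperinfo arXiv:1701.04978 \endref

\ref\key 5 \by R. de la Bret\`eche and G. Tenenbaum
\paper Sommes de G\'al et applications
\jour Proc. London Math. Soc. \vol 119 \yr 2019 \pages 104--134 \endref

\ref\key 6 \by S. Hardy
\paper Extreme values of the Riemann zeta function near zeros
\paperinfo arXiv:2612.26363 \endref

\ref\key 7 \by T. Hilberdink
\paper An arithmetical mapping and applications to $\Omega$-results for the
Riemann zeta function
\jour Acta Arith. \vol 139 \yr 2009 \pages 341--367 \endref

\ref\key 8 \by H.L. Montgomery
\paper Extreme values of the Riemann zeta function
\jour Comment. Math. Helv. \vol 52 \yr 1977 \pages 511--518 \endref

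\ref\key 9 \by K. Soundararajan
\paper Extreme values of zeta and $L$-functions
\jour Math. Ann. \vol 342 \yr 2008 \pages 467--486 \endref

\ref\key 10 \by K. Soundararajan
\paper The distribution of values of zeta and $L$-functions
\paperinfo arXiv:2112.03389 \endref

\ref\key 11 \by E.C. Titchmarsh
\book The theory of the Riemann zeta-function
\bookinfo Second Edition \publ Oxford Univ. Press \yr 1986 \endref

\ref\key 12 \by S.M. Voronin
\paper Lower bounds in Riemann zeta-function theory
\jour Izv. Akad. Nauk SSSR Ser. Mat. \vol 52 \yr 1988 \pages 882--892 \endref

\ref\key 13 \by E. Wirsing
\paper Das asymptotische Verhalten von Summen \"uber multiplikative Funktionen
\jour Math. Ann. \vol 143 \yr 1961 \pages 75--102 \endref

\endRefs
\enddocument
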